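# The codimension two obstruction to positive scalar curvature by a telescope of line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hanke, Pape and Schick that the Rosenberg index of a suitable codimension two submanifold obstructs positive scalar curvature. We write down one Dirac operator with potential on a closed manifold. Its index is the Rosenberg index of the submanifold, and a pointwise estimate shows that it is invertible. No index theory on noncompact manifolds is used.

## 1. Introduction

For a closed connected spin manifold $N$, let $\alpha(N)\in K_*(C^*\pi_1N)$ be its Rosenberg index, the index of the Dirac operator twisted by the flat Mishchenko bundle. As in [HPS], K-theory is complex, and the group $C^*$-algebra may be either the reduced or the maximal one.

**Theorem 1.** *Let $M$ be a connected spin manifold without boundary, and let $N\subset M$ be a closed connected submanifold of codimension two with trivial normal bundle. Assume that $\pi_1N\to\pi_1M$ is injective and $\pi_2N\to\pi_2M$ is surjective. If $\alpha(N)\neq0$, then $M$ has no complete metric of uniformly positive scalar curvature.*

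For closed $M$ with $\pi_2M=0$, this is the main theorem of Hanke, Pape and Schick [HPS, Theorem 1.1], which extends a result of Gromov and Lawson [GL, Theorem 7.5]. The more general formulation above is also known [Z1].

### Previous proofs

Let $X\to M$ be the covering with fundamental group $\pi_1N$. The proofs I know share two steps. They show that $\pi_1(N\times S^1)\to\pi_1(X\setminus N)$ is split injective [HPS, Theorem 4.3], and they replace $\alpha(N)$ by $\alpha(N\times S^1)$ using the Künneth formula. They then continue in one of three ways.

- Hanke, Pape and Schick use coarse index theory with $C^*$-coefficients. They need functional calculus on complete manifolds, a partial vanishing theorem and the partitioned manifold index theorem.
- Zeidler [Z1, Z2] uses the index theorem for Callias-type operators with $C^*$-coefficients on noncompact manifolds; see also Cecchini [C1, C2]. This also gives real and quantitative versions.
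- Kubota [K1], with simplifications in [KS, K2], builds a flat bundle of Calkin algebras over a closed $M$. In [KS] its index is computed with Kuiper's theorem and Mayer–Vietoris boundary maps. This also shows that the maximal Rosenberg index of $M$ is nonzero.

### What is new

The proof below uses neither of the two shared steps and none of these three methods. It does not use a relative index theorem either. Its only inputs from index theory are four classical facts about *closed* manifolds, stated in Section 2. It does not address the real refinement or Kubota's stronger conclusion, neither of which is part of the theorem in [HPS].

The hypotheses on homotopy groups serve only to extend the Mishchenko bundle of $N$ to $X$ and to make the line bundle dual to $N$ trivial on $X$. Theorem 1 then follows from the next statement, whose terms are defined in Section 2.

**Theorem 2.** *Let $X$ be a connected complete Riemannian spin manifold whose scalar curvature is uniformly positive outside a compact set. Let $V$ be a flat $A$-bundle on $X$. Let $N\subset X$ be a closed framed submanifold of codimension two whose dual line bundle $L$ is trivial. Then $\operatorname{ind}(N,V)=0$.*

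The idea is as follows. The index of $N$ is the index of the virtual bundle $L-\mathbb C$ on a closed double of a large piece of $X$. This virtual bundle is trivial away from $N$ by its definition, and trivial on a large neighbourhood of $N$ by hypothesis. If both trivializations were almost parallel, they would combine into a potential that makes the Dirac operator invertible. The second need not be almost parallel. We therefore join $\mathbb C$ to $L$ by line bundles with slowly changing connections, and write

$$L-\mathbb C=(L_1\oplus\dots\oplus L_k)-(L_0\oplus\dots\oplus L_{k-1}),\qquad L_0=\mathbb C,\quad L_k=L.$$

The shift $L_j\to L_{j+1}$ is a trivialization whose derivative is $k$ times smaller. To my knowledge, this use of a telescope is new.

Several ingredients are borrowed. Potentials made from bundle isomorphisms are used by Zhang [Zh] and Cecchini [C2], and the tangent profile is used in [Z2]. Rescaling a connection form on a trivial line bundle is a familiar device; see [HS]. The telescope plays the part that finite coverings play in the enlargeability arguments of [GL]. Twisting by the Thom class of a submanifold is standard, and is developed for coarse index theory in [EW].

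## 2. The index on closed manifolds

Let $A$ be a unital $C^*$-algebra. An *$A$-bundle* is a smooth bundle of finitely generated projective Hilbert $A$-modules with a metric connection. For an $A$-bundle $V$ on a closed Riemannian spin $n$-manifold $Z$, let $D$ be the Dirac operator twisted by $V$, and let

$$\operatorname{ind}(Z,V)\in K_n(A)$$

be its Mishchenko–Fomenko index. We use the graded Clifford-linear spinor bundle [LM, II.7], so that all dimensions are treated together. We identify $K_n(A)$ with $K_{n-2}(A)$ by Bott periodicity.

We need the following standard facts. See [MF, R] for the elliptic theory and [LM, II.8] for (F3). Facts (F1) and (F2) are basic properties of the K-homology fundamental class [HR, Chapter 11], paired with the class of $V$ as in [S].

**(F1) Additivity and bordism invariance.** The index is independent of the metric and the connection, and is additive under direct sums and disjoint unions. It vanishes if $Z$ bounds a compact spin manifold over which $V$ extends.

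**(F2) Product with $S^2$.** If $H\to S^2$ is a line bundle of degree $\pm1$, then $\operatorname{ind}(Z\times S^2,V\boxtimes H)=\pm\operatorname{ind}(Z,V)$.

**(F3) The Lichnerowicz formula.** We have $D^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is a smooth self-adjoint bundle endomorphism. Wherever $V$ is flat, $\mathcal R=\mathrm{scal}/4$.

**(F4) Invertible operators have index zero.** Let $V^\pm$ be $A$-bundles with twisted Dirac operators $D^\pm$, and let $\Phi\colon V^+\to V^-$ be a smooth bundle map. Put

$$P=\begin{pmatrix}D^+&\Phi^*\\ \Phi&-D^-\end{pmatrix}.$$

If there is $\delta>0$ with $\langle P^2\xi,\xi\rangle\ge\delta\langle\xi,\xi\rangle$ for all smooth sections $\xi$, then $\operatorname{ind}(Z,V^+)=\operatorname{ind}(Z,V^-)$.

To recall why (F4) holds, give the second summand the opposite grading. Then $P$ is odd, symmetric and elliptic, and it differs from $D^+\oplus(-D^-)$ by a term of order zero. Its index is therefore $\operatorname{ind}(Z,V^+)-\operatorname{ind}(Z,V^-)$. The inequality makes $P\colon H^1\to L^2$ invertible, exactly as in Rosenberg's vanishing theorem [R].

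### The dual line bundle

A closed codimension two submanifold $N$ of a spin manifold $Z$ is *framed* if it comes with a relatively compact tubular neighbourhood $N\times\mathbb C\subset Z$. Here $Z$ need not be compact. The framing induces a spin structure on $N$.

Take a trivial Hermitian line bundle on $Z\setminus N$ with unit section $s$, and another on $N\times\mathbb C$ with unit section $s'$. Glue them by $s=(z/|z|)\,s'$, where $z$ is the coordinate on $\mathbb C$. The result is the *dual line bundle* $L$ of $N$. Its restrictions to $Z\setminus N$ and to $N$ are both trivial.

The following formula is well known.

**Lemma 3.** *If $Z$ is closed, then for every $A$-bundle $V$ on $Z$,*

$$\operatorname{ind}(Z,V\otimes L)-\operatorname{ind}(Z,V)=\pm\operatorname{ind}(N,V).$$

*Proof.* Remove $N\times\{(z,t):|z|^2+t^2<1\}$ from $Z\times[-2,2]$. What remains is a compact spin manifold $Y$ whose boundary consists of $Z\times\{2\}$, $Z\times\{-2\}$ and $N\times S^2$.

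Form the line bundle dual to $N\times\{0\}\times[1,2]\subset Y$, again by gluing with $z/|z|$. On the three boundary pieces it restricts respectively to $L$, to the trivial bundle, and to the pullback of the bundle dual to the north pole of $S^2$. The last bundle has degree $\pm1$. Tensor with the pullback of $V$ and apply (F1) and (F2). ∎

## 3. Proof of Theorem 2

Rescale the metric and choose a compact set $K\subset X$, containing the tubular neighbourhood of $N$, so that $\mathrm{scal}\ge4$ outside $K$. Give $L$ a unitary connection for which $s$ is parallel outside $K$.

Since $L$ is trivial, it has a unit section $e$ on all of $X$. Write $\nabla e=\omega\,e$. The imaginary one-form $\omega$ is defined on all of $X$. It satisfies $d\omega=0$ outside $K$, because $L$ is flat there.

### Step 1. A closed manifold

By smoothing $\frac1{10}\operatorname{dist}(\cdot,K)-2$ (see [GW, Proposition 2.1]), we obtain a smooth function $r\colon X\to\mathbb R$ with

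$$|dr|\le\tfrac18,\qquad r<-1\ \text{ on }K.$$

Its sublevel sets are compact because $X$ is complete. Put

$$W=\{r\le1\},\qquad B=\{-1\le r\le1\}\subset W\setminus K.$$

Choose a regular value $b>1$ of $r$, and let $Z$ be the double of $\{r\le b\}$, realized as

$$Z=\{(x,t)\in X\times\mathbb R:\ r(x)+t^2=b\}.$$

This is a closed spin manifold. Projection to $X$ identifies its upper half $\{t>0\}$ with $\{r<b\}$. We regard $N$, $K$, $B$ and $W$ as subsets of this upper half.

Give $Z$ any metric that agrees with that of $X$ near $W$. Pull $V$ and $\omega$ back to $Z$ by the projection. Extend $L$ from the upper half to $Z$ by declaring $s$ to be a parallel unit section on all of $Z\setminus K$. This extension is the dual line bundle of $N\subset Z$. It need not be trivial, as $e$ is defined only on the upper half.

### Step 2. The telescope

Choose an integer $k\ge1$ with $|\omega|\le k/2$ on the compact set $W$. For $0\le j<k$, let $L_j$ be the trivial Hermitian line bundle on $Z$ with unit section $e_j$ and connection

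$$\nabla e_j=\tfrac jk\,\omega\,e_j. \tag{1}$$

Put $L_k=L$ and $e_k=e$. Then (1) holds near $W$ for $j=k$ too. All the $L_j$ are flat near $B$, since $d\omega=0$ there. Set

$$E^+=L_0\oplus\dots\oplus L_{k-1},\qquad E^-=L_1\oplus\dots\oplus L_k.$$

By additivity and Lemma 3,

$$\operatorname{ind}(Z,V\otimes E^-)-\operatorname{ind}(Z,V\otimes E^+)=\pm\operatorname{ind}(N,V). \tag{2}$$

There are two partially defined unitary isomorphisms $E^+\to E^-$.

- Near $W$, let $u$ be the shift $u\,e_j=e_{j+1}$. By (1), $(\nabla u)e_j=\nabla e_{j+1}-u\nabla e_j=\frac1k\,\omega\,e_{j+1}$. Thus $\nabla u=\frac1k\,\omega\,u$.
- On $Z\setminus K$, let $v$ be the identity on the common summands $L_1,\dots,L_{k-1}$, and let $v\,e_0=s$. Both $e_0$ and $s$ are parallel, so $\nabla v=0$.

### Step 3. The potential

Choose a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ near $0$, $\chi=1$ outside $(-1,1)$, and $|\chi'|\le2$. Let $\rho=\chi\circ r$ on $W$ and $\rho=1$ on $Z\setminus W$. Then $\rho$ is smooth, $|d\rho|\le\frac14$, and $\rho=1$ outside $B$.

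For a number $\theta\in(0,\pi/2)$, to be fixed last, put $\psi=\tan(\theta\rho)$. Then

$$|d\psi|=\theta\,(1+\psi^2)\,|d\rho|\le\tfrac12(1+\psi^2),\qquad \psi=\tan\theta\ \text{ outside }B.$$

Define $\Phi\colon E^+\to E^-$ by

$$\Phi=\begin{cases}\psi\,u&\text{on }W\cap\{r\le0\},\\ \psi\,v&\text{on the rest of }Z.\end{cases}$$

This is defined everywhere because $K\subset W\cap\{r\le0\}$. It is smooth because $\psi$ vanishes near $W\cap\{r=0\}$. It satisfies $\Phi^*\Phi=\psi^2$ and $\Phi\Phi^*=\psi^2$.

### Step 4. The estimate

Let $P$ be the operator of (F4) for the bundles $V\otimes E^\pm$ and the map $1\otimes\Phi$, which we again call $\Phi$. The operator $C=D^-\Phi-\Phi D^+$ has order zero. Writing $c$ for Clifford multiplication, it equals

$$c\!\left(d\psi+\tfrac1k\psi\,\omega\right)\otimes u\qquad\text{or}\qquad c(d\psi)\otimes v$$

on the two regions in the definition of $\Phi$. Hence, at every point of $Z$,

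$$\|C\|\le|d\psi|+\tfrac12\psi\le\tfrac12(1+\psi^2)+\tfrac14(1+\psi^2)=\tfrac34(1+\psi^2).$$

Squaring $P$ and using (F3) gives, as quadratic forms on smooth sections,

$$P^2=\nabla^*\nabla+\mathcal R+\psi^2-\begin{pmatrix}0&C^*\\ C&0\end{pmatrix}\ \ge\ \mathcal R+\frac{\psi^2-3}{4}. \tag{3}$$

The endomorphism $\mathcal R$ does not depend on $\theta$. Since $Z$ is compact, $\mathcal R\ge-m$ for some constant $m\ge0$. Now choose $\theta$ so close to $\pi/2$ that $\tan^2\theta\ge4m+4$.

- On $B$, the twisting bundles are flat, so $\mathcal R=\mathrm{scal}/4\ge1$. The right side of (3) is at least $1-\frac34=\frac14$.
- Outside $B$, we have $\psi^2\ge4m+4$. The right side of (3) is at least $-m+\frac{4m+1}{4}=\frac14$.

Thus $P^2\ge\frac14$. By (F4) and (2), $\operatorname{ind}(N,V)=0$. ∎

## 4. Proof of Theorem 1

Put $G=\pi_1N$. Frame $N$ and give it the induced spin structure. Whether $\alpha(N)$ vanishes does not depend on the spin structure: a change by $\epsilon\in\operatorname{Hom}(G,\{\pm1\})$ changes $\alpha(N)$ by the automorphism $g\mapsto\epsilon(g)g$ of $C^*G$.

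Suppose that $M$ has a complete metric of uniformly positive scalar curvature. Regard $G$ as a subgroup of $\pi_1M$, and let $X=\widetilde M/G$. The lifted metric on $X$ is complete and has uniformly positive scalar curvature. The submanifold $N$ lifts, with its framing, to $X$, and $\pi_1N\to\pi_1X$ is an isomorphism. So the flat $C^*G$-bundle

$$V=\widetilde M\times_G C^*G\longrightarrow X$$

restricts to the Mishchenko bundle of $N$, and $\operatorname{ind}(N,V)=\alpha(N)$.

The map $\pi_2N\to\pi_2X=\pi_2M$ is surjective, so the pair $(X,N)$ is 2-connected. Hence $H^2(X,N;\mathbb Z)=0$, and the restriction map $H^2(X;\mathbb Z)\to H^2(N;\mathbb Z)$ is injective. The dual line bundle $L$ of $N\subset X$ is trivial on $N$. Therefore $c_1(L)=0$, and $L$ is trivial on $X$.

Theorem 2 now gives $\alpha(N)=0$, a contradiction. ∎
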